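\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof for $p(x)$-harmonic functions]
{$p(x)$-harmonic functions with infinite exponent\\ in a subdomain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p(x)$-Laplacian, infinity-Laplacian, monotone energies, viscosity solutions}

\begin{abstract}
We give a short, self-contained proof of the theorem of Manfredi, Rossi and Urbano on the Dirichlet problem for the $p(x)$-Laplacian when $p=\infty$ in a subdomain. After subtraction of a constant, the energies of the truncated problems increase with the truncation level. One compactness lemma then yields the approximate solutions, their variational limit, and the blow-up of the energy for steep data. One competitor yields both limit equations and the transmission condition.
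\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary value problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_{p(x)}u=0 & \text{in }\Omega\subset\RR^N,\\
u=f & \text{on }\partial\Omega,
\end{cases}
\end{equation}
for the operator $\Delta_{p(x)}u=\operatorname{div}(|\nabla u|^{p(x)-2}\nabla u)$, when $p=+\infty$ in a subdomain $D\subset\Omega$. The hypotheses are those of \cite{MRU}. Both $\Omega$ and $D$ are bounded convex domains of class $C^1$, and $f$ is Lipschitz. We write
\[
G=\Omega\setminus\overline D,\qquad \Gamma=\partial D\cap\Omega,
\]
and let $\nu$ be the unit normal on $\Gamma$ pointing out of $D$. The exponent is continuously differentiable in $G$, with
\[
p_-:=\inf_\Omega p>N,\qquad p_+:=\sup_G p<\infty.
\]

For integers $n>N$, let \eqref{P}$_n$ denote the problem with exponent $p_n=\min\{p,n\}$. The limit as $n\to\infty$ is described by the set
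\[
S=\big\{u\in W^{1,p_-}(\Omega):\ u|_G\in W^{1,p(x)}(G),\
\|\nabla u\|_{L^\infty(D)}\le1,\ u|_{\partial\Omega}=f\big\},
\]
the functional
\[
F(u)=\int_G\frac{|\nabla u|^{p(x)}}{p(x)}\,dx,
\]
and the operator $\Delta_\infty u=(D^2u\,\nabla u)\cdot\nabla u$. Viscosity solutions of $-\Delta_\infty u=0$ are called $\infty$-harmonic.

\begin{main}[Manfredi, Rossi and Urbano \cite{MRU}]
Each problem \eqref{P}$_n$ has exactly one weak solution $u_n$.

If $S\ne\emptyset$, then $(u_n)$ converges uniformly in $\overline\Omega$. Its limit $u_\infty$ is the only minimizer of $F$ in $S$ that is $\infty$-harmonic in $D$, and it solves, in the viscosity sense,
\begin{equation}\label{limit}
\begin{cases}
-\Delta_{p(x)}u=0 & \text{in }G,\\
-\Delta_\infty u=0 & \text{in }D,\\
\sgn(|\nabla u|-1)\,\sgn(\partial_\nu u)=0 & \text{on }\Gamma,\\
u=f & \text{on }\partial\Omega.
\end{cases}
\end{equation}

If $\partial\Omega\cap\overline D$ is nonempty and $f$ has Lipschitz constant $\lambda>1$ on this set, then $S=\emptyset$ and
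\begin{equation}\label{blowup}
\liminf_{n\to\infty}\left(\int_D\frac{|\nabla u_n|^n}{n}\,dx\right)^{1/n}\ge\lambda.
\end{equation}
In particular, the energy of $u_n$ is then unbounded.
\end{main}

\begin{remark}
The viscosity form of the condition on $\Gamma$ evaluates $\Delta_{p(x)}$ at points of $\Gamma$. For that condition it is therefore understood, as in \cite[Definition 2.3]{MRU}, that $p|_G$ and its gradient extend continuously to $\Gamma$. We use this nowhere else.
\end{remark}

The proof in \cite{MRU} constructs $u_n$ through the theory of variable exponent spaces and then estimates it separately in $W^{1,p_-}(\Omega)$, $W^{1,m}(D)$ and $W^{1,p(x)}(G)$. It shows that $u_n$ is a viscosity solution of a transmission problem, and passes to the limit in that problem by cases, according to the position of the approximate contact points. For \eqref{blowup} it appeals to a mixed boundary value problem for $\Delta_\infty$. The later treatment of Neumann data in \cite{KY} follows the same scheme for the limit; see also the report \cite{K} on bounded and unbounded exponents.

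We replace these steps by two observations. First, $(s^t-1)/t$ is nondecreasing in $t$ for every $s\ge0$, whereas $s^t/t$ is not. With this normalization the energies form an increasing sequence on one ordinary Sobolev space, and monotonicity supplies all the estimates. Second, a test function that violates \eqref{limit} is a strict classical subsolution of \eqref{P}$_n$ in a fixed ball, for all large $n$. It can then be used to lower the energy of $u_n$. So no viscosity formulation of \eqref{P}$_n$ is needed, and one computation covers $G$, $D$ and $\Gamma$. In $D$ it recovers the result of \cite{BBM} on limits of $n$-harmonic functions, which \cite{MRU} quotes.

The devices behind these observations are known. Convergence of minima for increasing functionals is a basic principle of $\Gamma$-convergence \cite{DM}, and the gradient constraint appears as a limit of power energies in \cite{AEW}; for variable exponents see \cite{EP}. Our competitor is built from the truncation used in \cite{JLM} and \cite[Proposition 2.4]{MRU} to show that weak solutions are viscosity solutions.

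The uniqueness statements rest on two further facts, both used without proof in \cite{MRU}: finite energy functions vanishing on $\partial\Omega$ are admissible test functions, and $\infty$-harmonic functions are determined by their boundary values (Jensen \cite{J}). We include short proofs of both, claiming no new idea in them. The second condenses the argument of Armstrong and Smart \cite{AS}. Thus only textbook facts on integration and Sobolev spaces are assumed.

\medskip

\noindent{\bf Organization of the paper.} Section \ref{approx} contains the compactness lemma and the construction of $u_n$. Section \ref{passage} treats the limit and completes the proof of the Theorem. The two auxiliary facts are proved, independently of the rest, in Section \ref{unique}.

\section{Monotone energies and approximate solutions}\label{approx}

Fix $q=\min\{p_-,N+1\}>N$, and let $U$ be either $\Omega$ or $D$. Functions in $W^{1,q}(U)$ are continuous on $\overline U$, by Morrey's inequality
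\begin{equation}\label{morrey}
|v(x)-v(y)|\le C\,|x-y|^{1-N/q}\,\|\nabla v\|_{L^q(U)}.
\end{equation}
For $s\ge0$ and $t\ge1$, put
\[
h_t(s)=\frac{s^t-1}{t}=\int_1^s\sigma^{t-1}\,d\sigma\ \ge-1.
\]
The integral shows that $h_t(s)$ is nondecreasing in $t$, both for $s\ge1$ and for $s\le1$. Its limit $h_\infty(s)$ is $0$ for $s\le1$ and $+\infty$ for $s>1$. For $q\le n\le\infty$ and $v\in W^{1,q}(U)$, define
\[
E_n(v;U)=\int_U h_{p_n(x)}(|\nabla v|)\,dx,\qquad E_n(v)=E_n(v;\Omega),
\]
where still $p_n=\min\{p,n\}$. By monotone convergence,
\begin{equation}\label{mono}
\frac1q\int_U\big(|\nabla v|^q-1\big)\,dx=E_q(v;U)\le E_n(v;U)\nearrow E_\infty(v;U)
\quad\text{as }n\nearrow\infty.
\end{equation}

All the energies will be minimized in the same class,
\[
X=\{v\in W^{1,q}(\Omega):\ v=f\text{ on }\partial\Omega\}.
\]
Its elements are bounded. Hence, for $v\in X$ and finite $n$, the condition $E_n(v)<\infty$ just means $v\in W^{1,p_n(x)}(\Omega)$. Likewise,
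\begin{equation}\label{Einfty}
E_\infty=F-\int_G\frac{dx}{p(x)}<\infty\ \text{ on }S,
\qquad E_\infty=+\infty\ \text{ on }X\setminus S.
\end{equation}

\begin{lemma}\label{compact}
Let $q\le n_1\le n_2\le\cdots$ be real numbers with limit $n\le\infty$. Suppose that the functions $v_k\in W^{1,q}(U)$ all agree at some point of $\overline U$, and that $\sup_kE_{n_k}(v_k;U)<\infty$. Then a subsequence converges uniformly in $\overline U$ to some $v\in W^{1,q}(U)$, and
\[
E_n(v;U)\le\limsup_{k\to\infty}E_{n_k}(v_k;U).
\]
\end{lemma}

\begin{proof}
By \eqref{mono}, the gradients are bounded in $L^q(U)$. By \eqref{morrey} and the Arzel\`a--Ascoli theorem, a subsequence converges to some $v$ uniformly, and weakly in $W^{1,q}(U)$. For fixed $j$, the functional $E_{n_j}(\,\cdot\,;U)$ is convex and, by Fatou's lemma, lower semicontinuous on $W^{1,q}(U)$. It is therefore weakly lower semicontinuous, and
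\[
E_{n_j}(v;U)\le\limsup_{k\to\infty}E_{n_j}(v_k;U)\le\limsup_{k\to\infty}E_{n_k}(v_k;U).
\]
Let $j\to\infty$ and use monotone convergence.
\end{proof}

A \emph{weak solution} of \eqref{P}$_n$ is a function $u\in X$ with $E_n(u)<\infty$ and
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p_n-2}\nabla u\cdot\nabla\varphi\,dx=0
\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}

\begin{proposition}\label{exist}
For each integer $n>N$, the energy $E_n$ has a minimizer $u_n$ in $X$, and $u_n$ is the only weak solution of \eqref{P}$_n$.
\end{proposition}

\begin{proof}
A Lipschitz extension of $f$ has finite energy. Lemma \ref{compact}, applied to a minimizing sequence with $n_k\equiv n$, gives a minimizer $u_n$. Differentiating $E_n(u_n+t\varphi)$ at $t=0$ gives \eqref{weak}. If $u$ is any weak solution, Lemma \ref{test} allows $\varphi=u-u_n$ in both equations, so
\[
\int_\Omega\big(|\nabla u|^{p_n-2}\nabla u-|\nabla u_n|^{p_n-2}\nabla u_n\big)\cdot(\nabla u-\nabla u_n)\,dx=0.
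\]
By strict convexity, the integrand is positive wherever $\nabla u\ne\nabla u_n$. Thus $u-u_n$ is constant, and it vanishes on $\partial\Omega$.
\end{proof}

\section{The limit in the variational and viscosity senses}\label{passage}

We begin with steep boundary data.

\begin{theorem}\label{steep}
Suppose $\partial\Omega\cap\overline D\ne\emptyset$, and let $\lambda$ be the Lipschitz constant of $f$ on this set. Then \eqref{blowup} holds, and $S=\emptyset$ if $\lambda>1$.
\end{theorem}

\begin{proof}
Since $D$ is convex, any $v\in W^{1,q}(D)$ with $|\nabla v|\le1$ a.e.\ is $1$-Lipschitz on $\overline D$. This proves the second assertion.

Let $\beta$ be any number larger than the left side of \eqref{blowup}. Then $E_n(u_n/\beta;D)\le1$ for infinitely many $n$. Lemma \ref{compact} gives a function $v$ with $E_\infty(v;D)\le1$ and $v=f/\beta$ on $\partial\Omega\cap\overline D$. This function is $1$-Lipschitz, so $\lambda\le\beta$.
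\end{proof}

The same lemma identifies the variational limit.

\begin{theorem}\label{variational}
Suppose $S\ne\emptyset$. Every subsequence of $(u_n)$ has a further subsequence converging uniformly to a minimizer of $F$ in $S$. At most one minimizer of $F$ in $S$ is $\infty$-harmonic in $D$.
\end{theorem}

\begin{proof}
By \eqref{mono} and \eqref{Einfty},
\[
E_n(u_n)=\min_XE_n\le\inf_XE_\infty<\infty.
\]
From any subsequence, Lemma \ref{compact} extracts a uniform limit $u\in X$ with $E_\infty(u)\le\inf_XE_\infty$. By \eqref{Einfty}, $u$ lies in $S$ and minimizes $F$ there.

Now let $u$ and $v$ be two minimizers. Since $S$ is convex and the integrand of $F$ is strictly convex, $\nabla u=\nabla v$ a.e.\ in $G$. So $u-v$ is locally constant in $G$. Starting from any $x\in\Omega\setminus D$, move directly away from a fixed point of $D$ until $\partial\Omega$ is reached. By convexity of $D$, the open segment so described lies in $G$, and hence $u(x)=v(x)$. Thus $u=v$ on $\overline\Omega\setminus D$, which contains $\partial D$. If both functions are $\infty$-harmonic in $D$, they also agree there, by Lemma \ref{jensen}.
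\end{proof}

We turn to \eqref{limit}, understood as in \cite[Definition 2.3]{MRU}.

\begin{definition}\label{defvisc}
A function $u\in C(\overline\Omega)$ with $u\ge f$ on $\partial\Omega$ is a \emph{viscosity supersolution} of \eqref{limit} if the following holds. Whenever $\phi$ is $C^2$ near $x_0\in\Omega$ and $u-\phi$ has a strict local minimum, equal to zero, at $x_0$, we have at that point
\begin{align*}
-\Delta_{p(x)}\phi&\ge0 &&\text{if }x_0\in G,\\
-\Delta_\infty\phi&\ge0 &&\text{if }x_0\in D,\\
\max\big\{-\Delta_{p(x)}\phi,\,-\Delta_\infty\phi,\,
\sgn(|\nabla\phi|-1)\sgn(\partial_\nu\phi)\big\}&\ge0 &&\text{if }x_0\in\Gamma.
\end{align*}
It is a \emph{viscosity solution} if, in addition, $-u$ is a supersolution for the datum $-f$.
\end{definition}

As usual, non-strict minima or globally defined test functions give the same notion. At a critical point of $\phi$ we have $\Delta_\infty\phi=0$, and also $\Delta_{p(x)}\phi=0$ if $p(x_0)>2$. This leaves critical points $x_0\in G$ with $p(x_0)\le2$, where the operator may be singular. They occur only for $N=1$, and there we impose the strongest reading of the condition, namely $\phi''(x_0)\le0$.

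\begin{theorem}\label{viscosity}
If a subsequence of $(u_n)$ converges uniformly to $u$, then $u$ is a viscosity solution of \eqref{limit}.
\end{theorem}

\begin{proof}
Clearly $u=f$ on $\partial\Omega$. Since $-u_n$ is the solution with datum $-f$, it suffices to show that $u$ is a supersolution. Suppose that the condition in Definition \ref{defvisc} fails for some $\phi$ and $x_0$.

Then $\nabla\phi(x_0)\ne0$. Otherwise we would have $N=1$ and $\phi''(x_0)>0$, so $u$ would have a strict local minimum. But for $N=1$ the flux $|u_n'|^{p_n-2}u_n'$ is constant, so $u_n$ and $u$ are monotone.

Take a small ball $B\Subset\Omega$ centered at $x_0$, disjoint from $\Gamma$ unless $x_0\in\Gamma$. By continuity we may assume that $\nabla\phi\ne0$ on $\overline B$, that $\delta:=\frac12\min_{\partial B}(u-\phi)>0$, and that for some $c>0$
\begin{gather*}
\Delta_{p(x)}\phi>0\ \text{ in }B\cap G,\qquad
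\Delta_\infty\phi\ge c\ \text{ in }B\cap D,\\
(|\nabla\phi|-1)\,\partial_\nu\phi<0\ \text{ on }B\cap\Gamma.
\end{gather*}
Some of these sets may be empty. Fix $n>p_+$ in the subsequence so large that $\|u_n-u\|_\infty<\delta$ and
\[
\Delta_n\phi=|\nabla\phi|^{n-4}\big(|\nabla\phi|^2\Delta\phi+(n-2)\Delta_\infty\phi\big)>0
\quad\text{in }B\cap D.
\]

Let $w=(\phi+\delta-u_n)^+$ in $B$ and $w=0$ elsewhere. Then $w(x_0)>0$, and $w$ vanishes near $\partial B$, so $u_n+w\in X$. Almost everywhere, $\nabla(u_n+w)=\nabla\phi$ on $\{w>0\}$ and $\nabla w=0$ on $\{w=0\}$. Minimality, convexity, and the divergence theorem on each side of $\Gamma$ give, in turn,
\begin{align*}
0&\le E_n(u_n+w)-E_n(u_n)\\
&\le\int_B|\nabla\phi|^{p_n-2}\nabla\phi\cdot\nabla w\,dx\\
&=-\int_{B\cap G}w\,\Delta_{p(x)}\phi\,dx-\int_{B\cap D}w\,\Delta_n\phi\,dx\\
&\qquad+\int_{B\cap\Gamma}w\,\big(|\nabla\phi|^{n-2}-|\nabla\phi|^{p(x)-2}\big)\,\partial_\nu\phi\,d\mathcal H^{N-1}.
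\end{align*}
Since $n>p_+$, the difference in parentheses has the sign of $|\nabla\phi|-1$, so the surface term is nonpositive. The two volume terms have a negative sum, because $w>0$ near $x_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
The first and last assertions are Proposition \ref{exist} and Theorem \ref{steep}. Let $S\ne\emptyset$. By Theorems \ref{variational} and \ref{viscosity}, every subsequence of $(u_n)$ has a further subsequence converging uniformly to a minimizer of $F$ in $S$ that solves \eqref{limit}. This minimizer is $\infty$-harmonic in $D$, and only one minimizer has that property. Hence the whole sequence converges to it.
\end{proof}

\section{More on uniqueness}\label{unique}

It remains to prove the two auxiliary facts. The first needs an argument because $p_n$ jumps across $\Gamma$, and smooth functions need not be dense for discontinuous exponents. We reduce it to the usual mollification estimate for regular exponents, due to Zhikov \cite{Z}, Samko and Diening; see \cite{H} for references and more general criteria.

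\begin{lemma}\label{test}
Let $u$ be a weak solution of \eqref{P}$_n$. Then \eqref{weak} holds for every $\varphi\in W^{1,q}(\Omega)$ with $\varphi=0$ on $\partial\Omega$ and $E_n(\varphi)<\infty$.
\end{lemma}

\begin{proof}
Put $A=|\nabla u|^{p_n-2}\nabla u$, so that
\begin{equation}\label{young}
|A\cdot\xi|\le|\nabla u|^{p_n}+|\xi|^{p_n}\qquad\text{for }\xi\in\RR^N.
\end{equation}
By dominated convergence, it is enough to treat $\sgn(\varphi)(|\varphi|-\delta)^+$ for each $\delta>0$. This truncation has compact support in $\{\varphi\ne0\}$.

Suppose first that $\varphi=0$ on $\overline D$. After truncation, $\varphi$ has compact support in $G$, and near this support $p_n$ is Lipschitz with some constant $L$. The mollifications $\varphi_\eps=\rho_\eps*\varphi$ satisfy $|\nabla\varphi_\eps|\le C/\eps$, since $\varphi$ is bounded. For small $\eps$, H\"older's inequality with exponent $p_n(x)-L\eps$ gives
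\[
|\nabla\varphi_\eps(x)|^{p_n(x)}
\le(C/\eps)^{L\eps}\,|\nabla\varphi_\eps(x)|^{p_n(x)-L\eps}
\le2\,\rho_\eps*\big(1+|\nabla\varphi|^{p_n}\big)(x).
\]
The right side converges in $L^1(\Omega)$ as $\eps\to0$. By \eqref{young} and Vitali's theorem, we may pass to the limit in $\int_\Omega A\cdot\nabla\varphi_\eps\,dx=0$.

In general, after truncation $\varphi$ has compact support in $\Omega$. Extend $\varphi|_D\in W^{1,n}(D)$ to a function in $W^{1,n}(\RR^N)$, and multiply by a cutoff in $C_0^\infty(\Omega)$ equal to one on the support of $\varphi$. This gives $\psi\in W_0^{1,n}(\Omega)$ with $\psi=\varphi$ on $\overline D$. Since $p_n\le n$, we have $A\in L^{n/(n-1)}(\Omega)$, so \eqref{weak} holds for $\psi$. It holds for $\varphi-\psi$ by the first case.
\end{proof}

The second fact is Jensen's theorem. The proof below is that of \cite{AS}, which builds on comparison with cones \cite{CEG} and on a discrete argument of Le Gruyer \cite{LG}. We only merge its steps into one extremal choice.

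\begin{lemma}[Jensen \cite{J}]\label{jensen}
If $u,v\in C(\overline D)$ are $\infty$-harmonic in $D$ and agree on $\partial D$, then $u=v$.
\end{lemma}

\begin{proof}
We first claim that, for every closed ball $K=\overline B(z,2r)\subset D$ and all $x,y\in\overline B(z,r)$,
\begin{equation}\label{mid}
2u(x)\le u(z)+\max_Ku,\qquad 2v(y)\ge v(z)+\min_Kv.
\end{equation}
By symmetry it suffices to treat $u$, and we may assume $a:=\max_Ku-u(z)>0$. For $0<\alpha<1$, the function
\[
\psi(\xi)=u(z)+a\left(\frac{|\xi-z|}{2r}\right)^{\alpha}
\]
satisfies $\psi\ge u$ at $z$ and on $\partial K$. Away from $z$ we have $\Delta_\infty\psi=(\psi')^2\psi''<0$, with primes denoting radial derivatives. As $u$ is a viscosity subsolution, $u-\psi$ has no local maximum in the punctured open ball. Hence $u\le\psi$ in $K$, and $u(x)\le u(z)+2^{-\alpha}a$. Letting $\alpha\to1$ proves the claim.

Suppose now that $\mu:=\max(u-v)>0$. Choose $r>0$ so that $u(x)-v(y)<\mu$ whenever $x,y\in\overline D$ lie within $3r$ of a common point of $\partial D$. On the compact set
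\[
T=\big\{(x,y,z)\in\overline D^{\,3}:\ |x-z|\le r,\ |y-z|\le r\big\},
\]
maximize first $u(x)-v(y)$, then $u(x)$ among the maximizers, and finally the coordinate $z_1$ among those that remain. Let $(x,y,z)$ be the chosen triple, and put $M=u(x)-v(y)$. Since $M\ge\mu$, the ball $K=\overline B(z,2r)$ lies in $D$.

Let $x'$ maximize $u$ on $K$, and let $y'$ minimize $v$ on $K$. By \eqref{mid},
\[
2M\le\big[u(x')-v(z)\big]+\big[u(z)-v(y')\big].
\]
The triples $(x',z,\frac{x'+z}2)$ and $(z,y',\frac{z+y'}2)$ belong to $T$. So both brackets are at most $M$, and therefore equal to $M$. The second maximization now gives $u(x')\le u(x)$, and then \eqref{mid} gives $u(x)\le u(z)$. Since $u(z)\le u(x')$, these three values coincide. Thus
\[
u(z)-v(z)=M,\qquad u(z)=u(x),
\]
and the triple $(z,z,z+re_1)\in T$ contradicts the third maximization. Hence $u\le v$, and by symmetry $u=v$.
\end{proof}

\end{document}
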